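\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\begin{document}

\title{Non-commuting germs of holomorphic diffeomorphisms with unitary linear parts and families of totally real manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Siegel--Brjuno theorem for groups of germs of holomorphic diffeomorphisms of $(\C^n,0)$ which need be neither abelian nor formally linearizable. Let the linear parts generate a dense subgroup of a compact connected group $K$. Under a non-resonance condition and a Brjuno condition on the characters of $K$, we show that in suitable holomorphic coordinates every element of $K$ is a limit of elements of the group on a fixed ball. When the linear part is non-resonant, this gives a convergent normal form, unique up to linear maps, and the convergence of all formal conjugacies. It also shows that the points with bounded orbit form an analytic set on which the group is linear.

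As an application, we classify holomorphically families of intersecting totally real manifolds with Lagrangian tangent planes, under assumptions that bear only on these planes.
\end{abstract}

\section{Introduction}

A germ of totally real analytic $n$-submanifold of $(\C^n,0)$ is the fixed point set of an anti-holomorphic involution. Classifying a family of such germs therefore leads to a conjugacy problem for the group generated by the products of these involutions. Webster \cite{Web03} studied pairs of manifolds in this way. Stolovitch \cite{Sto15} considered any number of them and assumed that the group is abelian and formally linearizable, possibly only along an ideal. Under non-resonance and small divisor conditions, he straightened the family, or its trace on a complex analytic set.

Three or more manifolds almost never give an abelian group, and they can almost never be straightened, even formally. There is then no linear model, and the problem is to know whether the formal invariants are complete holomorphic invariants. The purpose of this article is to solve this problem {\it with no assumption on the nonlinear terms}, when the linear parts are unitary, non-resonant and diophantine as a family.

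The theorem of Siegel \cite{Sie42} and Brjuno \cite{Brj71} was extended to commuting families in \cite{GY99,Rai13,Sto15}, following Moser's work on circle maps \cite{Mos90}. These results compare a family with its linear part. For non-abelian groups in dimension one, the convergence of formal conjugacies was obtained, apart from exceptional groups, by Cerveau and Moussu \cite{CM88}. Their proof relies on the sectorial theory of parabolic germs. It is also known that iterated commutators may converge to the identity \cite{Ghy93}, and that the closure of a group may contain flows. The latter was shown by Nakai \cite{Nak94} in dimension one, and by Loray and Rebelo \cite{LR03} in any dimension with the help of a contraction. Our groups contain no contraction, and all their elements may be resonant.

Our main result (theorem \ref{main}) says that, although the group cannot be linearized, {\it its closure contains a holomorphically linearizable copy of the compact group $K$ generated by its linear part}. This copy is a limit of words which depend only on the linear part, so every formal conjugacy respects it. We deduce a complete holomorphic classification (theorem \ref{classif}) and a description of the invariant sets (theorem \ref{sets}). Totally real manifolds are treated in the last section. The view of a convergent normalization as the existence of a compact group action is due to Zung \cite{Zun02}.

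The proof is a Newton scheme which changes the generators of the group at each step, as well as the coordinates. One would like to average over $K$, as Grove, Karcher and Ruh do for almost homomorphisms \cite{GKR74}. Inside a countable group, however, only {\it integer} coefficients are available. The key point is that the Haar measure of a connected group can be imitated by integer combinations of Dirac masses, at a cost low enough for Brjuno's condition to suffice. We do not treat linear parts which generate an unbounded group.

\section{Groups of diffeomorphisms of $(\C^n,0)$ with unitary linear part and their invariant sets}

Let $D=(D_1,\dots,D_l)$ be unitary matrices and let $K$ be the closure of the group they generate. {\bf We assume that $K$ is connected}; see remark \ref{finite} for the general case. Its commutator subgroup $S$ is compact, connected and semi-simple (possibly trivial), and $K$ is the product of $S$ and its center. We consider a family $F=(F_1,\dots,F_l)$ of germs of holomorphic diffeomorphisms
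$$F_i(z)=D_iz+O(|z|^2).$$
{\bf No relation between the $F_i$'s is assumed.}

The group $K$ acts on maps and on vector fields by $k\cdot f=k\circ f\circ k^{-1}$. For a measure $\mu$ on $K$, we write $\mu\cdot f=\int k\cdot f\,d\mu(k)$. We denote by $\Pi_K$ and $\Pi_S$ the averages for the Haar measures of $K$ and $S$.

A character $\chi$ of $K$ is a {\bf weight of degree $m\geq2$} if there is a nonzero homogeneous polynomial map $f$ of degree $m$ with $k\cdot f=\chi(k)f$ for all $k$. The weights generate a free abelian group, of which we fix a basis $\chi_1,\dots,\chi_d$. For $\alpha\in\Z^d$ we write $\chi^\alpha=\prod\chi_a^{\alpha_a}$ and $|\alpha|=\max|\alpha_a|$. We set
$$\omega(N)=\min\Big(1,\ \min_{0<|\alpha|\leq N}\ \max_{1\le i\le l}|\chi^\alpha(D_i)-1|\Big)>0,$$
with $\omega=1$ if $d=0$.

\begin{defi}\label{def}
\begin{enumerate}
\item The family $D$ is {\bf diophantine} if $\sum_{j\geq1}2^{-j}\ln(1/\omega(2^j))<+\infty$.
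\item The family $D$ is {\bf non-resonant} if the trivial character is not a weight.
\item The family $F$ is {\bf non-resonant} if there are a formal diffeomorphism $\Psi$ tangent to the identity and a $K$-invariant complex Lie algebra $\mathfrak u$ of formal vector fields of order $\geq2$, such that $\Pi_K\mathfrak u=0$ and $\Psi^{-1}F_i\Psi\in\exp(\mathfrak u)D_i$ for all $i$.
\end{enumerate}
\end{defi}

If $D$ is non-resonant, then so is {\it every} family with linear part $D$: take for $\mathfrak u$ all vector fields of order $\geq 2$. In that case $K$ has no non-constant invariant polynomial, since a homogeneous invariant $u$ gives the equivariant map $u(z)z$. At the other extreme, the case $\mathfrak u=0$ shows that a formally linearizable family is non-resonant, whatever $D$ is.

Let $U$ be a small open ball centered at the origin. A holomorphic map $g:V\to U$, with $V\subset U$ open, {\bf belongs to the closure of $F$ in $U$} if the following holds. For each compact set $E\subset V$ and each $\epsilon>0$, there is a word $w$ in the $F_i^{\pm1}$'s such that the successive images of $E$ by the letters of $w$ stay in $U$ and $|w(F)-g|<\epsilon$ on $E$. This class of maps is stable under restriction, composition and locally uniform limits with values in $U$. By Rouch\'e's theorem, it is also stable under inversion of injective maps. A group of germs {\bf lies in the closure of $F$} if, for every small $U$, all its elements belong to the closure of $F$ in $U$ on a common neighborhood of the origin.

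\begin{theo}\label{main}
Assume that $D$ is diophantine and that $F$ is non-resonant. Then there is a germ of holomorphic diffeomorphism $\Phi_F$, tangent to the identity, such that the compact group
$$K_F:=\Phi_F\,K\,\Phi_F^{-1}$$
lies in the closure of $F$. These groups can be chosen so that, for any two such families $F,F'$ with linear part $D$, every formal diffeomorphism $\hat h$ with $\hat hF_i=F_i'\hat h$ for all $i$ satisfies $\hat hK_F\hat h^{-1}=K_{F'}$.

With $K$ replaced by $S$, both conclusions hold for all families, with no diophantine or non-resonance assumption.
\end{theo}

We call $\Phi_F^{-1}F\Phi_F$ the {\bf normal form} of $F$, and the corresponding coordinates {\bf normal coordinates}. If $D$ is non-resonant, then $K_F$ determines $\Phi_F$, because a formal map commuting with $K$ is linear.

\begin{theo}\label{classif}
Assume that $D$ is non-resonant and diophantine, and let $F,F'$ be any two families with linear part $D$. Then every formal conjugacy between their normal forms is linear. In particular, every formal conjugacy between $F$ and $F'$ converges.

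The last assertion also holds, with no other assumption on $D$, when $S$ has no non-constant invariant polynomial.
\end{theo}

\begin{theo}\label{sets}
Assume that $D$ is non-resonant and diophantine. Let $F$ be any family with linear part $D$, written in normal coordinates.
\begin{enumerate}
\item Every ideal of $\C[[z]]$ invariant by $F$ is generated by polynomials.
\item Let $\bar B$ be a small closed ball centered at $0$. Let $\Sigma$ be the set of points whose successive images by the $F_i^{\pm1}$'s, in any order, all stay in $\bar B$. Near the origin, $\Sigma$ coincides with the complex analytic set
$$\{z\ |\ F_i(kz)=D_ikz\ \text{ for all }k\in K,\ 1\leq i\leq l\}.$$
\end{enumerate}
Hence either $F$ is holomorphically linearizable, or every point near $0$ outside a proper analytic set can be driven out of $\bar B$.
\end{theo}

\begin{rema}\label{finite}
If $K$ is not connected, the words whose value at $D$ lies in the identity component form a subgroup of finite index of the free group. The theorems apply to a finite set of generators of this subgroup. A formal conjugacy between $F$ and $F'$ also conjugates these new families.
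\end{rema}

\begin{rema}
If $F$ is formally linearizable, theorem \ref{main} with $F'=D$ gives $F_i\in K_F$, so $\Phi_F$ linearizes $F$. For abelian groups, this linearization is contained in \cite{Sto15,Rai13}. There the linear parts need not be unitary, and the diophantine condition is imposed only on the weights, whereas ours is imposed on the group they generate.
\end{rema}

\begin{exam}
If one element of the group has a non-resonant linear part satisfying Brjuno's condition, formal conjugacies converge by \cite{Brj71}. We need no such element. For instance, let $K=SU(2)\times U(1)$ act on $\C^2\oplus\C$. Every element of $K$ is resonant, but $D$ is non-resonant. It is diophantine when its $U(1)$-components satisfy the simultaneous Brjuno condition. If $K$ is $SU(n)$ or $U(n)$ with $n\geq2$, there is no weight at all, so $D$ is automatically non-resonant and diophantine.
\end{exam}

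\begin{rema}
The assumptions cannot be dropped.
\begin{enumerate}
\item For $n=l=1$, the germ $F_1$ commutes with $K_F$ and so is linearizable. Our condition is then Brjuno's, which is optimal \cite{Yoc95}.
\item Let $\lambda$ be an irrational rotation. The $3$-jets of the iterates of the resonant germ $(\lambda z_1(1+z_1z_2),\lambda^{-1}z_2)$ form a discrete group. Its closure therefore contains no circle.
\item Suppose that $K$ has a homogeneous invariant $u\neq0$ of degree $m\geq1$. Add $F_0(z)=(1+u(z))z$ to the linear family $D$; this does not change $K$. The formal iterates $F_0^t$, $t\in\C$, commute with the new family. On a line where $u\not\equiv0$, they are the iterates of $x+x^{m+1}$, and these do not all converge \cite{Bak64}. So, for semi-simple $K$, the absence of invariants is necessary and sufficient for all formal conjugacies of all families to converge.
\end{enumerate}
\end{rema}

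We now prove theorem \ref{main}. Let $B_r$ be the Euclidean ball of radius $r$ and let $\|f\|_r=\sup_{B_r}|f|$. The action of $K$ preserves these norms. The letter $C$ denotes constants, also used as exponents, which depend only on the linear data. By Cauchy's estimates, for $r\le 1$,
\begin{equation}\label{smooth}
\text{the map }k\mapsto k\cdot f\text{ has $C^m$-norm }\leq C_m\delta^{-m}\|f\|_r\text{ for the norm }\|\cdot\|_{r-\delta}.
\end{equation}

Consider maps $g_a=(\Id+f_a)k_a$, where $k_a$ is unitary and $f_a(0)=0$. The map $f_a$ may have a linear term. The {\bf first order part} $f_w$ of a word $w$ in these maps is defined by
$$f_{a^{-1}}=-k_a^{-1}\cdot f_a,\qquad f_{ww'}=f_w+w(k)\cdot f_{w'}.$$
Thus $f_w=\sum_a\mu_a\cdot f_a$, where the $\mu_a$'s (the Fox derivatives of $w$) are integer combinations of Dirac masses. They do not depend on the $f_a$'s, and their total variations add up to at most the length of $w$.

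\begin{lemm}\label{word}
Let $0<\delta<r\le1$. Assume that $\|f_a\|_r\leq\eta$ for all $a$, that $w$ has length at most $\ell$, and that $8\ell\eta\leq\delta$. Then the successive images of $B_{r-\delta}$ by the letters of $w$ stay in $B_{r-\delta/2}$, and
$$\|w(g)\,w(k)^{-1}-\Id-f_w\|_{r-\delta}\leq8\ell^2\eta^2/\delta .$$
\end{lemm}
\begin{proof}
On $B_{r-\delta/4}$, the map $f_a$ is Lipschitz with constant $4\eta/\delta\leq1/2$. Hence $(\Id+f_a)^{-1}$ is defined on $B_{r-\delta/2}$, moves points by at most $\eta$, and differs from $\Id-f_a$ by at most $4\eta^2/\delta$. Moving the unitary maps to the right, we write $w(g)w(k)^{-1}$ as a product of at most $\ell$ maps $(\Id+k\cdot f_a)^{\pm1}$. Each one is evaluated within $\ell\eta$ of the initial point. So each contributes its term of $f_w$, up to an error of at most $(4\eta/\delta)(\ell+1)\eta$.
\end{proof}

The next two lemmas provide the integer substitutes for the Haar measure. In the first one, a small real coefficient is imitated by a short displacement.

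\begin{lemm}\label{dipole}
Let $0<\tau\leq1$ and let $M\geq2$ be an integer. There is an integer combination $\nu$ of Dirac masses on $S$, of total mass $0$ and total variation at most $M^C$, such that every $C^2$ map $\varphi$ from $S$ to a Banach space satisfies
$$\Big\|\int\varphi\,d\nu-\tau\Big(\varphi(1)-\int_S\varphi\Big)\Big\|\leq\frac{C\tau}{M}\|\varphi\|_{C^2}.$$
\end{lemm}
\begin{proof}
Cut $S$ into $J\le CM^{\dim S}$ cells of diameter at most $1/M$. Round their masses to multiples of $1/R$ adding up to $1$, where $R=MJ$. This gives points $e^{X_1},\dots,e^{X_R}$, with repetitions and with $|X_j|\leq C$, on which the mean of $\varphi$ is $\int_S\varphi+O(\|\varphi\|_{C^1}/M)$. Set
$$\nu=\sum_{j=1}^R\ \sum_{m=0}^{M-1}\Big(\delta_{\exp(mX_j/M)}-\delta_{\exp((m+\tau/R)X_j/M)}\Big).$$
Let $\psi_j(t)=\varphi(e^{tX_j})$. Up to $O(\tau\|\varphi\|_{C^2}/(RM))$, the terms of index $j$ contribute the Riemann sum $-\frac{\tau}{RM}\sum_m\psi_j'(m/M)$. Up to the same error, this equals $\frac\tau R(\psi_j(0)-\psi_j(1))$. It remains to sum over $j$.
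\end{proof}

For the abelian part, only words in the $D_i$'s are available, and small divisors appear. To reach Brjuno's condition, we must treat the weights of degree at most $N$ with high precision while using only $\omega(CN)$. We place the rounding error behind a difference operator of high order, an idea borrowed from sigma-delta quantization \cite{DD03}.

\begin{lemm}\label{torus}
There are constants $C_0,a\geq 1$ with the following property. Let $T$ be large and let $N/\omega(C_0N)\leq T$. Then every non-trivial weight $\chi$ of degree at most $N$ satisfies $\max_i|\chi(D_i)-1|\geq1/T$. Moreover, there are words $\gamma_j$ and signs $\epsilon_j=\pm1$ such that
$$\sum_j\epsilon_j=1,\qquad\sum_j(1+\mathrm{length}\,\gamma_j)\leq T^a,\qquad\Big|\sum_j\epsilon_j\,\chi(\gamma_j(D))\Big|\leq T^{-n-1}$$
for all these weights $\chi$.
\end{lemm}
\begin{proof}
If $d=0$, take the empty word. Otherwise, note that a character is determined by its restriction to the connected center of $K$. There, a weight of degree $m$ is a product of $m+1$ characters taken from a fixed finite set. So there is an integer $\kappa\geq1$ such that the weights of degree at most $N$ are of the form $\chi^\alpha$ with $|\alpha|\leq\kappa N$. The first assertion holds as soon as $C_0\geq\kappa$. Write $\chi_c=e^{2\pi i\,x_c}$ for $1\le c\le d$, which defines a homomorphism $x:K\to\R^d/\Z^d$.

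We first recall a quantitative form of Kronecker's theorem. Let $0<\epsilon\leq1$. The Jackson kernel is a trigonometric polynomial $\mathcal J\geq0$ of degree at most $C/\epsilon$, with $\int \mathcal J=1$ and $\int \mathcal J(t)\sin^2\pi t\,dt\leq\epsilon^2/(2d)$. The function
$$\varphi(t)=\Big(\epsilon^2-\sum_c\sin^2\pi t_c\Big)\prod_c\mathcal J(t_c)$$
has degree $R\leq C/\epsilon$ in each variable. Its mean is at least $\epsilon^2/2$ and its Fourier coefficients are bounded by $2\epsilon^2$. It is positive only where $|t|<\epsilon$. For $0<|\alpha|\leq R$, the mean of $\chi^\alpha(D_1^{m_1}\cdots D_l^{m_l})$ over $0\leq m_i<M$ has modulus at most $2/(M\omega(R))$. Hence, for $M\geq CR^d/\omega(R)$ and any $t$, the mean of $\varphi(x(D_1^{m_1}\cdots D_l^{m_l})-t)$ is positive. So the images by $x$ of these words are $\epsilon$-dense.

Take $\theta=1/(20\kappa N)$ and $\epsilon=\theta/(2d)$, and choose the integer $C_0\ge\kappa$ so that $R\leq C_0N$. We obtain words $y_1,\dots,y_d$, of length at most $T^C$, such that $x(y_c(D))$ is within $\epsilon$ of $\theta$ times the $c$-th basis vector. For $0<|\alpha|\leq\kappa N$, we then have $\chi^\alpha(y_c(D))=e^{2\pi it}$ with $|t-\theta\alpha_c|\leq\theta|\alpha|/2$. In particular $|t|\leq3/40$, and $|t|\geq\theta/2$ if $|\alpha_c|=|\alpha|$. Therefore the point $Y=(\chi^\alpha(y_c(D)))_c$ of the unit torus satisfies
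\begin{equation}\label{tiny}
2\theta\leq\max_c|Y_c-1|\leq1/2 .
\end{equation}

Let $J=\lceil2/\theta\rceil$, let $p$ be a large integer, and consider the real polynomials
$$b(Y)=\prod_{c=1}^d\frac{1+Y_c+\dots+Y_c^{J-1}}{J},\qquad P=1-(1-b^p)^{dp}.$$
At the points (\ref{tiny}) we have $|b|\leq1/2$, hence $|P|\leq2dp\,2^{-p}$. The polynomial $1-P$ vanishes to order $dp$ at $(1,\dots,1)$. Expanding it in powers of the $Y_c-1$, we get
$$1-P=\sum_c(Y_c-1)^pu_c,$$
where the $u_c$'s are real polynomials of degree at most $E=dp^2J$ in each variable. Let $v_c$ be obtained from $u_c$ by taking the integer part of the coefficient of each monomial in $Y$, and set
$$q=1-\sum_c(Y_c-1)^pv_c=P+\sum_c(Y_c-1)^p(u_c-v_c).$$
The first expression shows that $q$ has integer coefficients with sum $1$. The second shows that the sum of their moduli is at most $1+2^{dp}+d\,2^p(E+1)^d$, and that
$$|q|\leq2^{-p}\big(2dp+d(E+1)^d\big)$$
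at the points (\ref{tiny}). Since $J\leq CT$, the choice $p=\lceil C\ln T\rceil$ makes this at most $T^{-n-1}$. The words $\gamma_j$ are the monomials of $q$ evaluated at $y_1,\dots,y_d$, repeated according to their coefficients.
\end{proof}

We can now describe the two Newton steps. Each one involves unitary maps $k_i$, a large parameter $T$, a number $\delta=\delta(T)$, and words $w_i$ which depend only on $T$ and on the linear data. Its conclusion, for a constant $A\ge 1$, is the following.

\begin{quote}
$(*)$ Let $3/4\leq r\leq1$ and $g_i=(\Id+f_i)k_i$, with $f_i(0)=0$ and $\|f_i\|_r\leq T^{-A}$. Then there is $H=\Id+h$, with $h(0)=0$ and $\|h\|_r\leq\delta^2$, such that the map $H^{-1}w_i(g)H=(\Id+f_i')k_i$ is defined on $B_{r-2\delta}$ by successive compositions inside $B_r$, and $\|f'_i\|_{r-2\delta}\leq T^{-A-1/2}$.
\end{quote}

In the proofs we write $\eta=T^{-A}$. The exponents $C$ do not depend on $A$. We choose $A$ large with respect to them, and then $T$ large.

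\begin{prop}\label{stepS}
Let $k_1,\dots,k_p$ generate a dense subgroup of $S$, and let $\delta=1/T$. There is $A$ such that, for all large $T$, there are words $w_1,\dots,w_p$ in $p$ letters satisfying $(*)$.
\end{prop}
\begin{proof}
By the Solovay--Kitaev theorem for compact connected semi-simple groups (see \cite[theorem 1.2]{Kup23}, and also \cite{Var13}), every $t\in S$ is within $e^{-T}$ of the value at $(k_i)$ of a word $\sigma(t)$ of length at most $T^C$. We choose $\sigma$ Borel; it takes finitely many values. Let $f(t)$ be the first order part of $\sigma(t)$, and set $h=\int_Sf(t)\,dt$. Their norms on $B_r$ are at most $T^C\eta$. Since $e^{-T}\leq\eta^2$, lemma \ref{word} gives
\begin{equation}\label{letters}
\sigma(t)(g)=\big(\Id+f(t)+O(T^C\eta^2)\big)\,t\quad\text{on }B_{r-\delta}.
\end{equation}
From now on we regard these maps as letters, with unitary parts $t$. We shall form words of length at most $T^C$ in them. The errors in (\ref{letters}) then contribute $O(T^C\eta^2)$ to first order parts, and we omit them until the end. All norms are taken on $B_{r-\delta}$.

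Fix $s\in S$. The word $v(t)=\sigma(s)\sigma(t)\sigma(st)^{-1}$ has unitary part $1$ and first order part $\beta(t)=f(s)+s\cdot f(t)-f(st)$. The mean of the latter is
$$\bar\beta=\int_S\beta(t)\,dt=f(s)+s\cdot h-h.$$
We have $\beta(t)=\sum_i\mu_i(t)\cdot f_i$, where the measures $\mu_i(t)$ have total variation at most $T^C$ and do not depend on the $f_i$'s. Fix $m>\dim S$. The vectors $\mu(t)=(\mu_i(t))_i$ have norm at most $T^C$ in the Hilbert space $H^{-m}(S)^p$. The mean of $P$ independent samples of $\mu(t)$ differs from $\int\mu$ by at most $T^CP^{-1/2}$ in quadratic mean (this is Maurey's argument \cite{Pis81}). By (\ref{smooth}), we can thus choose $P\leq T^C$ and points $t_1,\dots,t_P$, independently of the $f_i$'s, such that
$$\frac1P\sum_j\beta(t_j)=\bar\beta+O(\eta/T).$$

Let $\nu$ be given by lemma \ref{dipole}, with $\tau=1/P$ and $M$ a sufficiently large power of $\lceil T\rceil$. Consider the word
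$$W_s=\Big(\prod_{j=1}^P\ \prod_{u\in\operatorname{supp}\nu}\big(\sigma(u)\,v(t_j)\,\sigma(u)^{-1}\big)^{-\nu(u)}\Big)\,\sigma(s).$$
Its unitary part is $s$. By lemma \ref{dipole} and (\ref{smooth}), its first order part is
\begin{align*}
f(s)-\sum_j\nu\cdot\beta(t_j)&=f(s)-(\bar\beta-\Pi_S\bar\beta)+O(\eta/T)\\
&=h-s\cdot h+\Pi_S\bar\beta+O(\eta/T).
\end{align*}

It remains to remove the $S$-invariant term. Every element of $S$ is a commutator \cite{Got49}. Write $k_i=ss's^{-1}s'^{-1}$ and set $w_i=W_sW_{s'}W_s^{-1}W_{s'}^{-1}$. If $c$ and $c'$ are the first order parts of $W_s$ and $W_{s'}$, that of $w_i$ is
$$c+s\cdot c'-ss's^{-1}\cdot c-k_i\cdot c'=h-k_i\cdot h+O(\eta/T).$$
With $H=\Id+h$ as a further letter, the first order part of $H^{-1}w_iH$ is therefore $O(\eta/T)$. Lemma \ref{word}, applied on $B_{r-\delta}$, gives $\|f_i'\|_{r-2\delta}\leq C\eta/T+T^C\eta^2$. This proves $(*)$.
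\end{proof}

For the second step, write $D_i=Z_is_i$ with $Z_i$ central in $K$ and $s_i\in S$. Every character takes the same value at $Z_i$ and at $D_i$. Together with $S$, the $Z_i$'s generate a dense subgroup of $K$.

We say that a family $g_i=(\Id+f_i)Z_i$, with $f_i$ of order $\geq2$, is {\bf admissible} if there are $\Psi$ and $\mathfrak u$ as in definition \ref{def} such that, for each $N$, the $N$-jets of the $g_i$'s and of the elements of $S$ are $N$-jets of elements of $\Psi\exp(\mathfrak u)K\Psi^{-1}$. These $N$-jets form a closed group $\mathcal G_N$. The next lemma is trivial if $D$ is non-resonant.

\begin{lemm}\label{reson}
Let $T$ and $N$ be as in lemma \ref{torus}. Let $(g_i)$ be admissible, with $\|f_i\|_r\leq\eta=T^{-A}$, $3/4\le r\le 1$ and $A$ large. Then the Taylor polynomial of degree $N$ of $\Pi_Kf_i$ has norm at most $T^C\eta^2$ on $B_r$.
\end{lemm}
\begin{proof}
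We compute with $N$-jets. For a jet $\phi=\sum_{m=2}^N\phi_m$ and $0<t\leq1$, set $|\phi|_t=\sum t^{m-1}\|\phi_m\|_r$. This is the norm $|\cdot|_1$ after a dilation. On jets of functions, the sum of the norms of the homogeneous parts is an algebra norm, for which partial derivatives have norm at most $CN$. Hence, by Taylor's formula, composition, inversion, $\exp$ and $\log$ agree with their linearizations up to $O(T^C\epsilon^2)$, for jets of norm at most $\epsilon\leq T^{-C}$. This is uniform in $t$.

Call $\phi$ {\it adapted} if $(\Id+\phi)^{-1}\mathcal G_N(\Id+\phi)=\exp(\mathfrak v)K$, where $\mathfrak v$ is a $K$-invariant complex Lie algebra of jets of order $\geq 2$ with no nonzero $K$-fixed vector. Adapted jets exist by assumption. Let $\phi$ be one, with $|\phi|_t\leq\epsilon$ and $N\eta\leq\epsilon\leq T^{-C}$. In the coordinates $\Id+\phi$, the maps $g_i$ and $s\in S$ become $\exp(Y_i)Z_i$ and $\exp(Y_s)s$, where $Y_i,Y_s\in\mathfrak v$ and
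\begin{equation}\label{Y}
Y_i=f_i+Z_i\cdot\phi-\phi+O(T^C\epsilon^2),\qquad Y_s=s\cdot\phi-\phi+O(T^C\epsilon^2).
\end{equation}
Let $\Pi_\chi=\int\chi(k)^{-1}k\,dk$ be the projection on the weight $\chi$; it preserves $\mathfrak v$. We have
$$\phi=\Pi_K\phi+(\phi-\Pi_S\phi)+\sum_{\chi\neq1}\Pi_\chi\phi,$$
and the sum has at most $n(N+1)^n$ terms. For each $\chi$, choose $i$ such that $|\chi(Z_i)-1|\geq1/T$. By (\ref{Y}), up to $O(T^C\epsilon^2)$,
$$\phi-\Pi_S\phi=-\int_SY_s\,ds,\qquad\Pi_\chi\phi=\frac{\Pi_\chi Y_i-\Pi_\chi f_i}{\chi(Z_i)-1}.$$
Thus $\phi=\Pi_K\phi+Y+\psi$, with $Y\in\mathfrak v$, $|Y|_t\leq T^C\epsilon$ and $|\psi|_t\leq T^{n+3}\eta+T^C\epsilon^2$. Since $\Id+\Pi_K\phi$ commutes with $K$, the jet $\phi'$ defined by
$$\Id+\phi'=(\Id+\phi)\exp(-Y)(\Id+\Pi_K\phi)^{-1}$$
is again adapted. It satisfies $|\phi'|_t\leq T^{n+3}\eta+T^C\epsilon^2$.

Take $\epsilon=4T^{n+3}\eta$. For $A$ large, we have shown that if some adapted jet has $|\phi|_t\leq\epsilon$, then another one has $|\phi'|_t\leq\epsilon/2$. The latter has $|\phi'|_{t'}\leq\epsilon$ for $t'=\min(1,2^{1/N}t)$. The hypothesis holds for small $t$, so after finitely many steps it holds for $t=1$. We conclude by applying $\Pi_K$ to the first identity of (\ref{Y}), since $\Pi_KY_i=0$.
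\end{proof}

\begin{prop}\label{stepZ}
Assume that $D$ is diophantine. Let $N=N(T)$ be the largest integer such that $N/\omega(C_0N)\leq T$, and let $\delta=(a+2)(\ln T)/N$. There is $A$ such that, for all large $T$, there are words $w_1,\dots,w_l$, in $l$ letters and in elements of $S$, satisfying $(*)$ with $k_i=Z_i$ for all admissible families. Moreover, $H$ is tangent to the identity and commutes with $S$, and the new family is admissible.
\end{prop}
\begin{proof}
We have $\delta\geq1/T$. Also $\delta\to0$ as $T\to\infty$, by (\ref{loss}) below. Let $\gamma_j,\epsilon_j$ be given by lemma \ref{torus}, and set
$$q_0=\sum_j\epsilon_j\,\delta_{\gamma_j(Z)},\qquad h_0=\sum_j\epsilon_jf_{\gamma_j},\qquad h=\Pi_Sh_0.$$
The maps $h_0$ and $q_0\cdot f_i$ have norm at most $T^a\eta$ on $B_r$. Let $\nu$ be given by lemma \ref{dipole} with $\tau=1$ and $M=\lceil T^{a+3}\rceil$, and let $q_S=\delta_1-\nu$. By (\ref{smooth}), on $B_{r-\delta}$,
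\begin{equation}\label{qS}
q_S\cdot h_0=h+O(\eta/T),\qquad q_S\cdot(q_0\cdot f_i)=q_0\cdot\Pi_Sf_i+O(\eta/T).
\end{equation}

Write $q_S$ as a sum of terms $\pm\delta_s$. Consider all the words $s\gamma_j$, each carrying the product of the two signs. These signs add up to $1$. So we can list the words as $\xi_0,\dots,\xi_{2m}$, where $\xi_c$ has sign $(-1)^c$. We set
$$w_i=\prod_{c=0}^{2m}\big(\xi_c\,g_i\,\xi_c^{-1}\big)^{(-1)^c}.$$
This word has length at most $T^C$. Since $Z_i$ is central, $\xi g_i\xi^{-1}$ has unitary part $Z_i$ and first order part $\xi(Z)\cdot f_i+f_\xi-Z_i\cdot f_\xi$. The exponents alternate, so $w_i$ has unitary part $Z_i$, and its first order part is the alternating sum of these expressions. As $f_{s\gamma}=s\cdot f_\gamma$, this sum equals
$$q_S\cdot(q_0\cdot f_i)+q_S\cdot h_0-Z_i\cdot(q_S\cdot h_0).$$
Let $H=\Id+h$. By (\ref{qS}), the first order part of $H^{-1}w_iH$ is $q_0\cdot\Pi_Sf_i+O(\eta/T)$ on $B_{r-\delta}$.

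We split $\Pi_Sf_i$ into three parts. Each homogeneous part, and each of its components of given weight, has norm at most $\eta$ on $B_r$.
\begin{itemize}
\item There are at most $n(N+1)^n$ components of degree at most $N$ and of non-trivial weight. The measure $q_0$ multiplies each of them by a number of modulus at most $T^{-n-1}$. Since $N\le T$, they contribute $O(\eta/T)$.
\item The components of degree at most $N$ and of trivial weight contribute at most $T^C\eta^2$, by lemma \ref{reson}.
\item On $B_{r-\delta}$, the terms of degree greater than $N$ contribute at most $T^a\eta\,e^{-N\delta}/\delta\leq\eta/T$.
\end{itemize}
Lemma \ref{word} now gives $\|f_i'\|_{r-\delta}\leq C\eta/T+T^C\eta^2$, which proves $(*)$. The map $h$ is $S$-equivariant and of order $\geq2$. Hence the new family is admissible, with $\Psi$ replaced by $H^{-1}\Psi$.
\end{proof}

\begin{lemm}\label{iter}
In the situation of either proposition, there is $\eta_0>0$ with the following property. If $\|f_i\|_1\leq\eta_0$, there is a germ of holomorphic diffeomorphism $\Phi$ such that $\Phi k_i\Phi^{-1}$ is, near $0$, the uniform limit of a sequence of words whose successive images stay in $B_1$. These words do not depend on the $f_i$'s. In the second situation, $\Phi$ is tangent to the identity and commutes with $S$.
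\end{lemm}
\begin{proof}
Let $T_{j+1}=T_j^{1+1/(2A)}$ and $\delta_j=\delta(T_j)$. We claim that $\sum\delta_j\to0$ as $T_0\to\infty$. This is clear in the first situation. In the second, if $2^m\leq N(T_j)<2^{m+1}$, then $T_j<2^{m+1}/\omega(C_02^{m+1})$. The numbers $\ln T_j$ form a geometric progression, so a finite sum of them is at most a constant times its largest term. Hence
\begin{equation}\label{loss}
\sum_j\delta_j\leq (2A+1)(a+2)\sum_{2^{m+1}>N(T_0)}2^{-m}\ln\frac{2^{m+1}}{\omega(C_02^{m+1})}.
\end{equation}
Since $D$ is diophantine, this is the tail of a convergent series.

Fix $T_0$ large with $\sum\delta_j\leq1/8$, and let $\eta_0=T_0^{-A}$. As $T_j^{-A-1/2}=T_{j+1}^{-A}$, we can apply $(*)$ repeatedly, with $r_0=1$ and $r_{j+1}=r_j-2\delta_j\geq3/4$. We obtain maps $H_j$ and families $g^{(j)}$, and $g^{(j)}_i\to k_i$ uniformly on $B_{3/4}$. The map $H_j$ sends $B_{r_{j+1}}$ into $B_{r_j}$, and its derivative there is within $\delta_j$ of the identity. So the maps $\Phi_j=H_0\circ\dots\circ H_{j-1}$ are uniformly bi-Lipschitz, and they converge on $B_{3/4}$ to a biholomorphism $\Phi$. By construction, $\Phi_jg_i^{(j)}\Phi_j^{-1}$ is obtained from $g$ by substituting the words of the first $j$ steps into one another, and all compositions take place in $B_1$. It converges to $\Phi k_i\Phi^{-1}$ on a fixed neighborhood of $0$.
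\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We first lift $S$. Choose $k_1,\dots,k_p$ generating a dense subgroup of $S$, and words whose values at $D$ are within $\eta_0/2$ of them. Let $g_1,\dots,g_p$ be the values of these words at $F$. After a dilation, their nonlinear parts are at most $\eta_0/2$ on $B_1$, and they are computed on $B_1$, together with their inverses, inside any prescribed neighborhood $U$. Let $\Phi$ be given by lemma \ref{iter}. The maps $\Phi k_i\Phi^{-1}$ belong to the closure of $F$ in $U$, and they preserve the images by $\Phi$ of small balls. By composition and passage to the limit, every element of $S_F:=\Phi S\Phi^{-1}$ belongs to the closure on one such image. The words do not depend on the dilation, so the group of germs $S_F$ does not depend on $U$.

Let $L=\Phi'(0)$. The linear part $LSL^{-1}$ of $S_F$ is a connected semi-simple subgroup of $K$. It is therefore contained in $S$, and equal to $S$ by dimension. Replacing $\Phi$ by $\Phi L^{-1}$, we may assume that $\Phi$ is tangent to the identity.

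Now assume that $D$ is diophantine and $F$ non-resonant, and use coordinates in which $S_F=S$. The jets of the elements of $S$ are limits of jets of words in $F$. Since the groups $\mathcal G_N$ are closed, the family $g_i=F_is_i^{-1}$ is admissible. After a further dilation, lemma \ref{iter} applies to it and gives a map $\Phi$ commuting with $S$. The group $K_F:=\Phi K\Phi^{-1}$ is topologically generated by $S$ and the $\Phi Z_i\Phi^{-1}$'s. As before, it lies in the closure of $F$.

Finally, let $\hat hF_i=F'_i\hat h$ for all $i$. Then $\hat h\,w(F)=w(F')\,\hat h$ for every word $w$, and this identity passes to the limit in each group of jets. The same words are used for $F$ and $F'$, so $\hat h$ conjugates $S_F$ to $S_{F'}$. The linear part of $\hat h$ commutes with $K$. Hence $\hat h$ sends the element of $S_F$ with linear part $s$ to the element of $S_{F'}$ with linear part $s$. The same argument then applies to the words of the second stage, and gives $\hat hK_F\hat h^{-1}=K_{F'}$.
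\end{proof}

\begin{proof}[Proof of theorem \ref{classif}]
By theorem \ref{main}, a formal conjugacy between the normal forms normalizes $K$. Since its linear part commutes with $K$, so does the conjugacy itself. As $D$ is non-resonant, it is linear.

In the same way, in coordinates where $S_F=S_{F'}=S$, a formal conjugacy commutes with $S$. By Hilbert's theorem, the $S$-equivariant polynomial maps form a module of finite type over the invariant polynomials. If the invariants are constant, this module has finite dimension, and the conjugacy is a polynomial.
\end{proof}

\begin{proof}[Proof of theorem \ref{sets}]
Let $\hat{\mathcal I}$ be an invariant ideal and let $\mathfrak m$ be the maximal ideal of $\C[[z]]$. The image of $\hat{\mathcal I}$ in $\C[[z]]/\mathfrak m^N$ is a subspace invariant by $F$, hence by $K$. Since $K$ has no non-constant invariant, Hilbert's theorem shows that the isotypic components of $\C[z]$ have finite dimension. So the isotypic components of an element of $\hat{\mathcal I}$ are polynomials. They belong to $\bigcap_N(\hat{\mathcal I}+\mathfrak m^N)=\hat{\mathcal I}$. The ideal generated by all these components agrees with $\hat{\mathcal I}$ modulo each $\mathfrak m^N$, so it equals $\hat{\mathcal I}$ by Krull's theorem.

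We turn to the second assertion. The analytic set of the statement is $K$-invariant, and the $F_i^{\pm1}$'s act on it as unitary maps. So it is contained in $\Sigma$ near $0$.

Conversely, $\Sigma$ is compact and invariant. The $F_i^{\pm1}$'s are uniform limits of polynomials on $\bar B$. Hence they preserve the polynomial hull of $\Sigma$, which lies in $\bar B$. It follows that $\Sigma$ is polynomially convex. Let $z\in\Sigma$ be close to $0$. By theorem \ref{main}, we have $Kz\subset\Sigma$.

All invariants are constant, so the closure of the orbit of $z$ under the complexification $K^\C$ contains $0$. By the Hilbert--Mumford criterion \cite{Bir71}, there is an algebraic homomorphism $\lambda:\C^*\to K^\C$ such that $\lambda(\zeta)z\to0$ as $\zeta\to0$. We may assume that $\lambda$ maps the unit circle into $K$. Indeed, $\lambda=g\lambda_0g^{-1}$ for some $\lambda_0$ with this property. Write $g=kp$, with $k\in K$ and $p$ in the parabolic subgroup of $\lambda_0$; then $k\lambda_0k^{-1}$ also contracts $z$.

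The map $\varphi(\zeta)=\lambda(\zeta)z$ is a polynomial with $\varphi(0)=0$, and it sends the unit circle into $Kz$. By polynomial convexity, it sends the unit disc into $\Sigma$. So, for every word $w$, the Taylor coefficients of $w(F)\circ\varphi$ are bounded by the radius of $\bar B$. This bound passes to limits of words. In particular, it holds for the iterates of $v=D_i^{-1}F_i$, which is tangent to the identity. If $v\circ\varphi=\varphi+c\,\zeta^p+O(\zeta^{p+1})$, then $v^m\circ\varphi=\varphi+mc\,\zeta^p+O(\zeta^{p+1})$ for all $m$, which forces $c=0$. Thus $v\circ\varphi=\varphi$, and $F_i(z)=D_iz$. The same applies to $kz$ for every $k\in K$.
\end{proof}

\section{Non-commutative families of totally real $n$-manifolds in $(\C^n,0)$}

Let $M=(M_1,\dots,M_m)$ be germs at $0$ of totally real analytic $n$-submanifolds. Let $\rho_j$ be the anti-holomorphic involution fixing $M_j$, and let $r_j$ be its anti-linear part. {\bf We assume that the tangent planes $T_0M_j$ are Lagrangian} for the standard Hermitian structure, that is, each $r_j$ is an isometry. A {\bf formal equivalence} from $M$ to a family $M'$ is a formal diffeomorphism $\hat h$ such that $\hat h\rho_j=\rho'_j\hat h$ for all $j$. After a linear change of coordinates, two formally equivalent families have the same tangent planes.

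Let $K$ be the identity component of the closure of the unitary group generated by the $r_ir_j$'s. The words whose value at $(r_j)$ lies in $K$ form a normal subgroup of finite index of the free group. We fix a finite set of generators of this subgroup. Their values at $(r_j)$ form a family $D$, which depends only on the tangent planes. Their values at $(\rho_j)$ form a family $F$ with linear part $D$. The group generated by $F$ is normalized by each $\rho_j$.

\begin{theo}\label{real}
Fix Lagrangian planes for which $D$ is non-resonant and diophantine. To every family $M$ with these tangent planes is attached a germ of holomorphic diffeomorphism $\Phi_M$, tangent to the identity, with the following properties.
\begin{enumerate}
\item If $\hat h$ is a formal equivalence from $M$ to $M'$, then $\Phi_{M'}^{-1}\hat h\,\Phi_M$ is linear, so $\hat h$ converges. Thus $M$ and $M'$ are formally equivalent if and only if they are holomorphically equivalent, and if and only if their normal forms $\Phi_M^{-1}(M)$ and $\Phi_{M'}^{-1}(M')$ are linearly equivalent.
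\item In normal coordinates, the germ of complex analytic set $\Sigma$ of theorem \ref{sets} is invariant by each $\rho_j$, and $\rho_j=r_j$ on it. In particular, $M_j\cap\Sigma=T_0M_j\cap\Sigma$ as germs.
\end{enumerate}
\end{theo}
\begin{proof}
Take $\Phi_M=\Phi_F$. A formal equivalence conjugates $F$ to $F'$, so the first point follows from theorem \ref{classif}.

For the second point, let $\Sigma_\epsilon=\Sigma\cap B_\epsilon$ with $\epsilon$ small. The germs $\rho_jF_i^{\pm1}\rho_j$ are words in $F$. They therefore act on $\Sigma_\epsilon$ by their linear parts $r_jD_i^{\pm1}r_j$, and they preserve it. Hence $\rho_j(\Sigma_\epsilon)$ is a small set invariant by the $F_i^{\pm1}$'s, and it is contained in $\Sigma$. It follows that
$$k\,\rho_j(z)=\rho_j(r_jkr_jz),\qquad z\in\Sigma_\epsilon,$$
first for $k=D_i^{\pm1}$, and then for all $k\in K$ by density. The germ $v=\rho_j\circ r_j$ is holomorphic and tangent to the identity. For $y=r_jz$, the relation reads $k\,v(y)=v(ky)$, so $v(y)=(\Pi_Kv)(y)$. Since $D$ is non-resonant, $\Pi_Kv=\Id$. Therefore $\rho_j(z)=r_jz$.
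\end{proof}

\begin{coro}
Under the assumptions of theorem \ref{real}, the family $M$ can be straightened holomorphically if and only if it can be straightened formally. In that case $\Phi_M$ straightens it.
\end{coro}
\begin{proof}
For the family $M'$ of tangent planes, we have $\Phi_{M'}=\Id$. Apply the first point of the theorem.
\end{proof}

\begin{coro}
Let $n\geq2$ and assume that $K$ contains $SU(n)$. Then theorem \ref{real} holds with no arithmetic condition. More generally, if the commutator subgroup of $K$ has no non-constant invariant polynomial, then every formal equivalence from $M$ to another analytic family converges.
\end{coro}
\begin{proof}
For $p\geq2$, the $p$-th symmetric power of $\C^n$ is an irreducible representation of $SU(n)$ of dimension greater than $n$. Hence there is no weight, which proves the first assertion. The second one follows from the last part of theorem \ref{classif}.
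\end{proof}

\begin{exam}
Take three planes with $r_1(z)=\bar z$ and $r_j(z)=O_j\Delta_jO_j^{-1}\bar z$ for $j=2,3$. Here $O_j$ is real orthogonal, and $\Delta_j$ generates a dense subgroup of the diagonal torus of $SU(n)$. For generic $O_2$ and $O_3$, the two corresponding maximal tori generate $SU(n)$, so $K=SU(n)$. Every holomorphic element of the group generated by the $\rho_j$'s is then resonant, since the product of its eigenvalues is $1$. The theorem of Siegel and Brjuno applies to none of them. Nevertheless, all triples of analytic manifolds with these tangent planes are classified holomorphically by their normal forms.
\end{exam}

\end{document}
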